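\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{assu}{Main Assumption}

\begin{document}

\title{\textbf{A short proof of the periodic oscillation\\
of an adiabatic piston}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A piston of mass $M$ divides a container into two ergodic billiard
chambers, each holding finitely many ideal gas particles. Wright proved
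in two and three dimensions that, as $M\to\infty$ with bounded energy,
the motion over times of order $M^{1/2}$ converges in probability to the
averaged motion found by Neishtadt and Sinai. We give a short proof that
works in every dimension $d\geq2$. A local momentum balance replaces the
collision impulses by a bounded function on phase space. To average this
function we need only the invariance of Liouville measure, Birkhoff's
theorem, and the continuity of individual orbits over a fixed time.
\end{abstract}

\section{Introduction}\label{sct:intro}

Take a closed container in $\R^d$ and divide it into two chambers by a
piston of mass $M\gg1$ that slides along a fixed axis. Place finitely
many point particles of unit mass in each chamber. They ignore one
another and bounce elastically off the walls and the piston. While the
piston is clamped, each particle performs a billiard motion, which we
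suppose to be ergodic. Once it is released, with the total energy kept
bounded, the piston moves at a speed of order $M^{-1/2}$. The problem is
to describe its motion over times of order $M^{1/2}$.

Sinai and Neishtadt~\cite{Sin99,NS04} found the averaged equation of this
system. According to it, each gas is compressed adiabatically and the
piston oscillates in an effective potential well. The general averaging
theorems of Anosov~\cite{Ano60,LM88} and Kasuga~\cite{Kas61} concern
smooth systems, and so they do not justify this picture when the
collisions are hard. For $d=1$ it was justified by Gorelyshev and
Neishtadt~\cite{GN06} and by Wright~\cite{Wri06}. For $d=2$ and $3$,
Wright~\cite{Wri07} proved convergence in probability; see also his
thesis~\cite{WriThesis}. We know of no other proof of that theorem.

Wright represents the force on the piston by delta functions at the
collision times, and he compares the true orbits with those of the
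clamped system over a time that grows with $M$. The first choice leads
him to exclude particles that move almost parallel to the piston, and to
compute the pressure from an induced collision map and Santal\'o's
formula. The second calls for derivative bounds on the billiard map,
measure estimates for neighborhoods of its singularities, and a
construction of pseudo-orbits.

The proof given here needs none of this, and it treats all dimensions and
all numbers of particles at once. Its main point is
Lemma~\ref{lem:balance}: up to an error $\mathcal O(M^{-1/2})$, the slow
variables are driven by a \emph{bounded} function on phase space, however
frequent or glancing the collisions may be. A bounded function can be
averaged over time blocks of a \emph{fixed} length $L$, with
$M\to\infty$ first and $L\to\infty$ afterwards. The comparison with the
clamped system then needs no estimate at all, only the Bounded
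Convergence Theorem. Like Wright's proof, ours gives no rate of
convergence.

Several of the ingredients are old. The outline of
Section~\ref{sct:proof} (Gronwall's Inequality, time blocks, invariance
of the measure) is the one in~\cite{Wri07}, where it is traced to
Dolgopyat's proof of Anosov's theorem; that proof is written out
in~\cite{WriThesis}. Fixing the averaging time before passing to the
limit is a familiar device for smooth systems; see~\cite{LM88,Kif04} for
that theory. Expressing a pressure through quantities in the bulk goes
back to the virial theorem of Clausius~\cite{Cla70} and the momentum flux
of Irving and Kirkwood~\cite{IK50}, and correcting the slow variables by
a small bounded term is the classical near-identity transformation of
averaging theory. What we add is the explicit correction in
Lemma~\ref{lem:balance}, together with the observation that it makes the
quantitative billiard theory unnecessary.

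Section~\ref{sct:heuristic} explains the idea in physical terms, and
Section~\ref{sct:main} states the theorem. Three lemmas are proved in
Section~\ref{sct:prep} and combined in Section~\ref{sct:proof}. The
appendix recalls why billiard flows are defined almost everywhere, a
standard fact that the statement of the theorem already presupposes.

\section{Physical motivation for the proof}\label{sct:heuristic}

The piston slides in a straight tube of cross-sectional area $\ell$.
Follow a particle of energy $E$ in the left chamber $\cD_1$, and fix a
cross-section of the tube to the left of the piston. The sides of the
tube exert no force along its axis. Hence the axial momentum that the
particle carries through the section is either handed to the piston or
still held by the particle, and the amount it can hold is bounded. Over a
long time, then, the force on the piston may be read off from the flux of
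momentum through the section, with no reference to the collisions.

If we smear the section over a short length of the tube, the flux becomes
a bounded function: a weight depending on position, times the square of
the axial velocity. In an ergodic chamber the particle has density
$1/\abs{\cD_1}$, and its squared axial velocity has mean $2E/d$. The mean
force is therefore $2E\ell/(d\abs{\cD_1})$, which is the ideal gas law.

\section{Statement of the main result}\label{sct:main}

\subsection{The model}\label{sct:model}

We use the setting of~\cite{Wri07}, except that any $d\geq2$ is allowed.
The container $\cD\subset\R^d$ is a compact, connected billiard domain
with piecewise $\mathcal C^3$ boundary; corners and cusps are permitted.
It is made of a tube $[0,1]\times\cP$ and two disjoint regions attached
to the two ends of the tube. Here $\cP\subset\R^{d-1}$ is a compact,
connected domain with piecewise $\mathcal C^3$ boundary and
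$(d-1)$-dimensional volume $\ell$, and the side $[0,1]\times\partial\cP$
is part of $\partial\cD$. The piston occupies $\{Q\}\times\cP$, where
$0\leq Q\leq1$. It cuts $\cD$ into a left chamber $\cD_1(Q)$ and a right
chamber $\cD_2(Q)$, whose volumes we write as $\abs{\cD_i(Q)}$.

\begin{assu}
There is a set of full measure of positions $Q\in[0,1]$ for which the
one-particle billiard flows in $\cD_1(Q)$ and in $\cD_2(Q)$ are both
ergodic for Liouville measure on an energy surface.
\end{assu}

\noindent Changing the speed only rescales time, so the choice of energy
surface does not matter.

There are $n_1$ particles on the left and $n_2$ on the right. We number
them by a single index $k=1,\dots,n$, where $n=n_1+n_2$. Particle $k$
lives in $\cD_{i(k)}(Q)$ and has position $q_k$, velocity $v_k$ and
energy $E_k=\abs{v_k}^2/2$. Put $\sigma_k=+1$ if it is on the left and
$\sigma_k=-1$ if it is on the right. A superscript $\perp$ denotes the
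component along the axis of the tube, perpendicular to the piston.

Set $\eps=M^{-1/2}$ and write the velocity of the piston as $\eps W$.
Between collisions $\dot Q=\eps W$ and $\dot q_k=v_k$, while $W$ and the
$v_k$ are constant. The particles reflect specularly from $\partial\cD$,
and the piston reflects from stops at $Q=0$ and $Q=1$ that the particles
do not feel. When particle $k$ hits the piston, only $v_k^\perp$ and $W$
change. In terms of the incoming velocities, their jumps are
\begin{equation}\label{eq:collision}
  \Delta v_k^\perp=-\frac{2\,(v_k^\perp-\eps W)}{1+\eps^2},
  \qquad
  \Delta W=-\eps\,\Delta v_k^\perp .
\end{equation}
The total energy $W^2/2+\sum_kE_k$ is conserved. These rules also make
sense for $\eps=0$, when they define the \emph{frozen} system: $Q$ and
$W$ are constant, and the particles are independent billiards in their
chambers.

For $\eps\geq0$, let $z_\eps(t)=z_\eps(t,z)$ be the orbit of
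$z=(Q,W,q_1,v_1,\dots,q_n,v_n)$, taken to be right continuous in $t$. The
slow variables are
\[
  h(z)=(Q,W,E_1,\dots,E_n),
\]
and we write $h_\eps(t)=h(z_\eps(t))$, $Q_\eps(t)$, and so on for values
along the orbit.

\subsection{The averaged equation}

In the slow time $\tau=\eps t$, the equation of Neishtadt and Sinai is
$d\bar h/d\tau=\bar H(\bar h)$, where
\begin{equation}\label{eq:avg}
  \bar H=\Bigl(W,\ \sum_k\bar F_k,\ -W\bar F_1,\dots,-W\bar F_n\Bigr),
  \qquad
  \bar F_k=\sigma_k\,\frac{2E_k\,\ell}{d\abs{\cD_{i(k)}(Q)}} .
\end{equation}
Let $\bar h(\tau)$ be the solution with $\bar h(0)=h(z)$. Each product
$E_k\abs{\cD_{i(k)}(Q)}^{2/d}$ is constant along it, so that $Q$ moves in
a convex potential of the form
$a_1\abs{\cD_1(Q)}^{-2/d}+a_2\abs{\cD_2(Q)}^{-2/d}$. This is the source
of the periodic oscillation.

\subsection{The main result}

Fix a compact set $\cV\subset(0,1)\times\R\times(0,\infty)^n$ of values
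of $h$. Let $Q_{\min},Q_{\max}$ be the extreme values of $Q$ on $\cV$,
and let $E_{\min},E_{\max}$ be those of the total energy. Our phase space
is
\[
  \cM=\Bigl\{z:\ Q\in[0,1],\ q_k\in\cD_{i(k)}(Q),\
  E_{\min}\leq\tfrac12W^2+\sum_kE_k\leq E_{\max}\Bigr\}.
\]
Let $P$ be normalized Lebesgue measure on $\cM$, and let $\Ex$ be its
expectation.\footnote{If $E_{\min}=E_{\max}$, take the microcanonical
measure instead. The proof is the same, because the null sets that we
discard are invariant under a common rescaling of all the velocities.}
This is the normalized Liouville measure, called $P_\eps$
in~\cite{Wri07}; in the coordinate $W$ it does not depend on $\eps$.
Finally, put
\[
  T_\eps=\inf\{\tau\geq0:\ \bar h(\tau)\notin\cV
  \ \text{ or }\ h_\eps(\tau/\eps)\notin\cV\}.
\]

\begin{thm}\label{thm:main}
Let $d\geq2$, and let $\cD$ be a container as in
Subsection~\ref{sct:model} that satisfies the Main Assumption. For every
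$T>0$, the deviation
\[
  D_\eps=\sup_{0\leq\tau\leq T\wedge T_\eps}
  \abs{h_\eps(\tau/\eps)-\bar h(\tau)}
\]
satisfies $\Ex D_\eps\to0$ as $\eps\to0$. In particular,
$P(D_\eps\geq\delta)\to0$ for every $\delta>0$.
\end{thm}

For $d=2$ and $3$, the last assertion is Theorem~1 of~\cite{Wri07}.

\section{Preparatory material}\label{sct:prep}

\subsection{Billiard flows}\label{sct:billiard}

A boundary point of a domain $K\subset\R^N$ is \emph{smooth} if near it
$K=\{\phi\geq0\}$ for a $\mathcal C^1$ function $\phi$ with
$\nabla\phi\neq0$. A billiard orbit in $K$ is \emph{regular} if it starts
in the interior, exists for all $t\geq0$, and has finitely many
collisions in each bounded time interval, all of them transversal and at
smooth points. The following fact is standard (compare
\cite[Chapter~6]{CFS82} and Appendix~\ref{sct:regular}).

\begin{prop}\label{prop:regular}
Let $K\subset\R^N$ be a compact domain whose boundary has finite area and
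is smooth outside a closed set of zero area. Then almost every billiard
orbit in $K$ is regular, and the billiard flow preserves $dx\,dv$.
\end{prop}

Let $\cK$ be the set of admissible positions $x=(Q,q_1,\dots,q_n)$. It
does not depend on $\eps$. For $\eps>0$, replacing $Q$ by $Q/\eps$ turns
our system into an ordinary billiard with velocity $(W,v_1,\dots,v_n)$,
and \eqref{eq:collision} becomes specular reflection. For $\eps=0$ and
fixed $(Q,W)$, the system is the billiard in $\prod_k\cD_{i(k)}(Q)$. In
both cases we count as singular the configurations in which two contacts
occur at once, or a particle lies at a singular point of the boundary of
its chamber. These have codimension at least two, so
Proposition~\ref{prop:regular} applies. Thus for each $\eps\geq0$ the
flow $z_\eps(\cdot)$ preserves $P$, and $P$-almost every orbit is
regular. We consider only regular orbits from now on.

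\subsection{The momentum flux and its time average}

Let $I=[Q_{\min},Q_{\max}]$. Choose a smooth function $\chi$ with compact
support in $(0,1)$ that equals $1$ on $I$. For a point $q$ of the tube
write $\chi(q)=\chi(q^\perp)$ and $\chi'(q)=\chi'(q^\perp)$, and set both
equal to zero in the rest of $\cD$. Since the tube is entered only
through its ends, both functions are continuous in the interior of $\cD$.
Define the localized momentum and the momentum flux of particle $k$ by
\[
  p_k=\chi(q_k)\,v_k^\perp,\qquad F_k=\chi'(q_k)\,(v_k^\perp)^2 .
\]
They are bounded on $\cM$, and $\dot p_k=F_k$ between collisions. In
analogy with \eqref{eq:avg}, put
\[
  H=\Bigl(W,\ \sum_kF_k,\ -WF_1,\dots,-WF_n\Bigr).
\]

\begin{lem}\label{lem:ergodic}
For $P$-almost every $z$ with $Q\in I$,
\[
  \lim_{L\to\infty}\frac1L\int_0^LH(z_0(s))\,ds=\bar H(h(z)).
\]
\end{lem}

\begin{proof}
The frozen flow conserves $W$, so it is enough to treat each $F_k$
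separately. Fix $E_k>0$ and a value $Q\in I$ at which the chambers are
ergodic. Under the Liouville measure of particle $k$, the position $q_k$
is uniform in $\cD_{i(k)}(Q)$, and $v_k$ is independent of $q_k$ and
uniform on a sphere. By symmetry $(v_k^\perp)^2$ has mean $2E_k/d$.
Because $\chi(Q)=1$,
\[
  \int_{\cD_1(Q)}\chi'\,dq=\ell\int_0^Q\chi'=\ell,
  \qquad
  \int_{\cD_2(Q)}\chi'\,dq=\ell\int_Q^1\chi'=-\ell .
\]
So $F_k$ has mean $\bar F_k$. By Birkhoff's Ergodic Theorem its time
average tends to $\bar F_k$ for almost every initial state of particle
$k$. The Main Assumption and Fubini's Theorem finish the proof.
\end{proof}

\subsection{Analysis of collisions}

Below, $C$ stands for constants that depend only on $n$, $\chi$ and
$E_{\max}$.

\begin{lem}\label{lem:balance}
Let $0<\eps\leq1$, and suppose that $Q_\eps(s)\in I$ for $0\leq s\leq t$.
Then
\[
  \abs{h_\eps(t)-h_\eps(0)-\eps\int_0^tH(z_\eps(s))\,ds}
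  \leq C\eps\,(1+\eps t).
\]
\end{lem}

\begin{proof}
At a collision, write $\Delta a$ for the jump of a quantity $a$ and
$\mean a$ for the mean of its values before and after, so that
$\Delta(ab)=\mean a\Delta b+\mean b\Delta a$.

The piston does not reach its stops during $[0,t]$. A collision of
particle $k$ with $\partial\cD$ changes neither $h$ nor $p_k$: either
$\chi(q_k)=0$, or the particle hits the side of the tube and $v_k^\perp$
is unchanged. When particle $k$ hits the piston, $\chi(q_k)=1$, and so
$\Delta p_k=\Delta v_k^\perp$. Conservation of energy then gives
$\Delta E_k=-\mean W\Delta W$. Together with \eqref{eq:collision}, this
shows that at every collision
\begin{equation}\label{eq:jumps}
  \Delta W=-\eps\sum_j\Delta p_j,
  \qquad
  \Delta E_k=\eps\mean W\Delta p_k\quad(1\leq k\leq n),
\end{equation}
the second identity reading $0=0$ for a particle that is not involved.

Particle $k$ can hit the piston only if $\sigma_k(v_k^\perp-\eps W)>0$.
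By \eqref{eq:collision}, all the jumps of $p_k$ therefore have the same
sign. Summing over the collisions in $(0,t]$, we get
\begin{equation}\label{eq:impulse}
  \sum\abs{\Delta p_k}=\abs{\sum\Delta p_k}
  =\abs{p_k(t)-p_k(0)-\int_0^tF_k\,ds}\leq C(1+t).
\end{equation}

Now correct the slow variables to $h+\eps u$, where
\[
  u=\Bigl(0,\ \sum_kp_k,\ -Wp_1,\dots,-Wp_n\Bigr).
\]
Between collisions, $\frac{d}{dt}(h+\eps u)=\eps H$ exactly. By
\eqref{eq:jumps}, the first two components of $h+\eps u$ never jump, and
the jumps of the others are
\[
  \Delta(E_k-\eps Wp_k)=-\eps\mean{p_k}\Delta W
  =\eps^2\mean{p_k}\sum_j\Delta p_j .
\]
By \eqref{eq:impulse}, the jumps of $h+\eps u$ in $(0,t]$ add up to at
most $C\eps^2(1+t)$ in norm. Since $\abs u\leq C$, the lemma follows.
\end{proof}

\subsection{Continuity over a fixed time}

\begin{lem}\label{lem:continuity}
Suppose that $0<Q<1$ and that the frozen orbit of $z$ is regular. If
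$t\geq0$ is not one of its collision times, then $z_\eps(t)\to z_0(t)$ as
$\eps\to0$.
\end{lem}

\begin{proof}
Between collisions the position $x_\eps(t)$ moves along a straight line
in $\cK$ with velocity $(\eps W,v_1,\dots,v_n)$. Suppose that convergence
holds at a time $s$ at which the frozen orbit has no collision, as it
does at $s=0$. Let $t_*\leq\infty$ be the next frozen collision time. For
$s\leq t<t_*$ the segment $x_0([s,t])$ is a compact subset of the
interior of $\cK$. So for small $\eps$ the perturbed orbit also flies
freely during $[s,t]$, and convergence holds at $t$.

Let $t_*<\infty$. Near $x_0(t_*)$ we have $\cK=\{\phi\geq0\}$ with $\phi$
of class $\mathcal C^1$. By transversality, the derivative of $\phi$ is
negative along the incoming frozen velocity and positive along the
outgoing one. These strict inequalities persist for nearby positions and
velocities. By the first, for small $\eps$ the perturbed orbit reaches
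$\{\phi=0\}$ at a time that tends to $t_*$. The collision rule on this
wall, whether specular reflection or \eqref{eq:collision}, is continuous
in $(z,\eps)$ up to $\eps=0$. Hence the outgoing state tends to the
frozen outgoing state. By the second inequality, $\phi$ then increases,
so no further collision occurs before a time $t_*+\eta$, with $\eta>0$
independent of small $\eps$. Thus convergence holds on
$(t_*,t_*+\eta]$. A bounded time interval contains finitely many frozen
collisions, so induction completes the proof.
\end{proof}

\section{Proof of the main result}\label{sct:proof}

Define a bounded function on $\cM$ by
\[
  G(z)=
  \begin{cases}
    H(z)-\bar H(h(z))&\text{if }Q\in I,\\
    0&\text{otherwise.}
  \end{cases}
\]

\paragraph*{Step 1: Reduction to an integral of $G$.}
Put
\[
  R_\eps=\sup_{0\leq\tau\leq T}
  \abs{\eps\int_0^{\tau/\eps}G(z_\eps(s))\,ds}.
\]
The field $\bar H$ is smooth on the convex open set
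$(0,1)\times\R^{n+1}$, so it has a Lipschitz constant $\Lambda$ on $\cV$.
If $T_\eps=0$, then $D_\eps=0$. Otherwise, let
$\tau\leq T\wedge T_\eps$. Since $Q_\eps$ is continuous, it stays in $I$
during $[0,\tau/\eps]$, and there $H=\bar H\circ h+G$ along the orbit.
Subtracting the integral form of the averaged equation from
Lemma~\ref{lem:balance} gives
\[
  \abs{h_\eps(\tau/\eps)-\bar h(\tau)}\leq C(1+T)\eps+R_\eps
  +\Lambda\int_0^\tau\abs{h_\eps(\tau'/\eps)-\bar h(\tau')}d\tau'.
\]
By Gronwall's Inequality for bounded measurable functions,
\[
  D_\eps\leq e^{\Lambda T}\bigl(C(1+T)\eps+R_\eps\bigr).
\]
It remains to show that $\Ex R_\eps\to0$.

\paragraph*{Step 2: Time blocks of fixed length.}
For $L>0$ and $\eps\geq0$, let
\[
  A_{\eps,L}(z)=\abs{\frac1L\int_0^LG(z_\eps(s,z))\,ds}.
\]
An interval $[0,\tau/\eps]$ with $\tau\leq T$ splits into at most
$T/(\eps L)$ blocks of length $L$ and a remainder shorter than $L$. Hence
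\[
  R_\eps\leq\eps L\norm G_\infty
  +\eps L\sum_{m=0}^{\lfloor T/(\eps L)\rfloor-1}A_{\eps,L}(z_\eps(mL)).
\]
The flow preserves $P$, so all the terms of the sum have the same
expectation, and
\begin{equation}\label{eq:blocks}
  \Ex R_\eps\leq\eps L\norm G_\infty+T\,\Ex A_{\eps,L}.
\end{equation}

\paragraph*{Step 3: The limits $\eps\to0$ and then $L\to\infty$.}
For almost every $z$, the frozen orbit is regular and
$Q\notin\{0,Q_{\min},Q_{\max},1\}$. For such $z$, the function $G$ is
continuous at $z_0(s)$ whenever $s$ is not a collision time. By
Lemma~\ref{lem:continuity}, $G(z_\eps(s))\to G(z_0(s))$ for all but
finitely many $s\in[0,L]$. The Bounded Convergence Theorem, applied in
$s$ and then in $z$ along any sequence $\eps\to0$, gives
$\Ex A_{\eps,L}\to\Ex A_{0,L}$. So \eqref{eq:blocks} yields
\[
  \limsup_{\eps\to0}\Ex R_\eps\leq T\,\Ex A_{0,L}
  \qquad\text{for every }L>0.
\]
The frozen flow conserves $h$, and so Lemma~\ref{lem:ergodic} says that
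$A_{0,L}\to0$ almost everywhere as $L\to\infty$. By bounded convergence
again, $\Ex A_{0,L}\to0$. Therefore $\Ex R_\eps\to0$, and by Step~1,
$\Ex D_\eps\to0$. Markov's Inequality gives the convergence in
probability, and Theorem~\ref{thm:main} is proved.\qed

\appendix

\section{Regularity of almost every billiard orbit}\label{sct:regular}

We recall the usual proof of Proposition~\ref{prop:regular}, to show that
it makes no demands on corners or cusps. It suffices to consider unit
speed. Let $\mathbf n$ be the inward unit normal, and put
$d\nu=\abs{v\cdot\mathbf n}\,dS\,dv$, where $dS$ is area on $\partial K$
and $dv$ is area on the unit sphere. The measure $\nu$ is finite.

Fix $v$, and project $\partial K$ along $v$ onto the hyperplane
orthogonal to $v$. At smooth points this map has Jacobian
$\abs{v\cdot\mathbf n}$. By the area formula, the points of tangency
project to a null set, and so do the singular points. Thus almost every
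line with direction $v$ meets $\partial K$ only transversally and at
smooth points, and it cuts $K$ in finitely many chords. The area formula
also shows that passing from the entrance of a chord to its exit
preserves $\nu$. Reflection preserves $\nu$ as well. Hence the collision
map $B$, acting on inward vectors, is defined almost everywhere, is
invertible, and preserves $\nu$.

Let $\zeta>0$ be the length of a chord. By Poincar\'e recurrence, almost
every orbit of $B$ returns infinitely often to one of the sets
$\{\zeta>1/j\}$. So $\sum_{m\geq0}\zeta\circ B^m=\infty$ almost
everywhere, and collisions do not accumulate. Finally, if $t\in(0,\zeta)$
is the distance traveled along the current chord, then
$dx\,dv=d\nu\,dt$. The billiard flow is therefore the suspension of $B$
under the height function $\zeta$. Almost all of its orbits are regular,
and it preserves $d\nu\,dt$.\qed

\end{document}
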